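# Characteristic functions of arbitrary contractive liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Gohm showed that the characteristic function classifies the reduced liftings of a row contraction, and Dey, Gohm and Haria determined which functions occur. We remove the hypothesis "reduced". Apart from an isometric direct summand, every contractive lifting is classified by its characteristic function together with a completely positive map. We determine the range of this invariant, and we determine exactly when the characteristic function alone suffices. These results hold over every semi-Dirichlet operator algebra. Within that class, the Dey–Gohm–Haria theorem is equivalent to a Fejér–Riesz property. The property holds for product systems in discrete and continuous time, but fails for an explicit Dirichlet algebra.

## 1. Introduction

Let $1\le d\le\infty$, and let $\Gamma$ be the full Fock space over $\mathbb C^d$, with basis $(e_\alpha)$ and creation operators $L_i$. We identify a Hilbert space $\mathcal D$ with $e_\emptyset\otimes\mathcal D$. An operator $M:\Gamma\otimes\mathcal D\to\Gamma\otimes\mathcal D'$ is *multi-analytic* if it intertwines the $L_i\otimes1$. Its *symbol* is $\theta=M|_{\mathcal D}$. Inner products are linear in the second variable, and $[\,\cdot\,]$ denotes closed linear span.

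For a row contraction $T$ on $H_T$, put $D_T=(1-T^*T)^{1/2}$ and $D_{*,T}=(1-TT^*)^{1/2}$. Let $\mathcal D_T$ and $\mathcal D_{*,T}$ be the closures of their ranges. The minimal isometric dilation [P1] acts on $H_T\oplus(\Gamma\otimes\mathcal D_T)$ by
$$V_i^T(h\oplus f)=T_ih\oplus\big(D_T(e_i\otimes h)+(L_i\otimes1)f\big).$$
We call $T$ *completely non-coisometric* (c.n.c.) if no $h\ne0$ satisfies $\sum_{|\alpha|=n}\|T_\alpha^*h\|^2=\|h\|^2$ for all $n$.

A *lifting* of a row contraction $C$ by $A$ is a row contraction
$$E_i=\begin{pmatrix}C_i&0\\B_i&A_i\end{pmatrix}\quad\text{on }H_C\oplus H_A .$$
Then $B^*=D_C\gamma D_{*,A}$ for a unique contraction $\gamma:\mathcal D_{*,A}\to\mathcal D_C$ [DG]. Two liftings are *equivalent* if they are intertwined by a unitary that is the identity on $H_C$. The dilation splits as $V^E=V^C\oplus Y$, where $Y$ is a row isometry on a space $K$. The *characteristic function* is the multi-analytic contraction
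$$M_E=P_{\Gamma\otimes\mathcal D_C}|_{\Gamma\otimes\mathcal D_E},$$
considered up to a unitary change of $\mathcal D_E$.

### Previous results

Dey and Gohm proved that $M_E$ is a complete invariant for *reduced* liftings ([DG]; [D, Theorem 4.3.7]). These are the liftings for which $A$ is c.n.c. and $\gamma$ is "resolving". Section 6.3 of [D] states an analogue for $W^*$-correspondences.

The strongest classification I know is due to Dey, Gohm and Haria [DGH, Theorem 3.2]. They show that reduced is the same as *minimal*, meaning $H_E=[E_\alpha H_C:\alpha]$. They prove that $E\mapsto M_E$ is a bijection from classes of minimal liftings onto classes of multi-analytic contractions with injective symbol. The classification in [BDHR] also concerns minimal liftings.

For row contractions themselves, Popescu [P2] classified the c.n.c. case; see [MS] for a recent alternative model. Ball and Vinnikov [BV] treated completely non-unitary row contractions by adding a second, non-analytic invariant. I take the idea of a second invariant from them.

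### New results

Call a lifting *proper* if it has no nonzero row-isometric direct summand orthogonal to $H_C$. Let $\mathcal T_d$ be the universal C\*-algebra of a row isometry $(s_i)$, and let $\pi_Y$ be the representation with $\pi_Y(s_i)=Y_i$. Define
$$\nu_E(x)=P_{\mathcal D_E}\,\pi_Y(x)P_K|_{\mathcal D_E}\qquad(x\in\mathcal T_d).$$

**Theorem A.** *Every lifting of $C$ is uniquely the direct sum of a proper lifting and a row isometry. The map $E\mapsto(M_E,\nu_E)$ is a bijection from classes of proper liftings onto the following pairs $(M,\nu)$, taken up to a unitary change of $\mathcal D$. Here $M:\Gamma\otimes\mathcal D\to\Gamma\otimes\mathcal D_C$ is a multi-analytic contraction with symbol $\theta$, the map $\nu:\mathcal T_d\to B(\mathcal D)$ is completely positive, and*

1. *$\nu(s_\alpha)=P_{\mathcal D}(1-M^*M)(L_\alpha\otimes1)|_{\mathcal D}$ for all words $\alpha$;*
2. *$\theta^*\theta+\sum_i\nu(s_is_i^*)$ is injective.*

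The isometric summand is an arbitrary representation of $\mathcal T_d$, unrelated to $C$, and we do not classify it.

If $A$ is c.n.c., a purely analytic invariant suffices, with no condition on $\gamma$. Write the Wold decomposition of $Y$ as $K=(\Gamma\otimes\mathcal W)\oplus K_u$, and put $F_E=P_{\Gamma\otimes\mathcal W}|_{\Gamma\otimes\mathcal D_E}$. Following Jury and Martin [JM], call a multi-analytic contraction $G$ *column-extreme* if no nonzero multi-analytic $Z$ satisfies $G^*G+Z^*Z\le1$.

**Theorem B.** *The map $E\mapsto\binom{M_E}{F_E}$ is a bijection from classes of liftings of $C$ by c.n.c. row contractions onto the column-extreme operators*
$$\tbinom MF:\Gamma\otimes\mathcal D\to\Gamma\otimes(\mathcal D_C\oplus\mathcal W)$$
*with $\|P_{\mathcal W}F\xi\|<\|\xi\|$ for all nonzero $\xi\in\mathcal D$, taken up to unitary changes of $\mathcal D$ and $\mathcal W$.*

For $H_C=0$ this is Popescu's theorem. The next result says exactly when a second invariant is needed.

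**Theorem C.** *For a proper lifting $E$ the following are equivalent.*

1. *$M_E$ determines $E$ among all proper liftings of $C$.*
2. *$M_E$ is column-extreme.*
3. *$E$ is minimal and $\gamma$ is an isometry.*

*If these fail, at least continuum many inequivalent proper liftings have characteristic function $M_E$.*

The general setting for the last result is defined in Section 2.

**Theorem D.** *The classification of all liftings and the uniqueness dichotomy extend to every unital semi-Dirichlet algebra (Theorems 3.3 and 3.5). The Dey–Gohm–Haria bijection extends to such an algebra if and only if the algebra has the Fejér–Riesz property (Theorem 4.1). This property holds for every product system of C\*-correspondences over the positive cone of a totally ordered abelian group (Theorem 4.2). It fails for a separable Dirichlet algebra (Theorem 4.3).*

To my knowledge Theorems A–D are new beyond the cases credited above. The proofs use Stinespring's theorem, Arveson's extension theorem, Douglas's factorization lemma and the Wold decomposition.

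## 2. Modules and dilations

Let $\mathcal A$ be a closed unital subalgebra generating a C\*-algebra $\mathcal B$. Throughout, $\mathcal A$ is *semi-Dirichlet* [DK]:
$$\mathcal A^*\mathcal A\subset\mathcal S:=\overline{\mathcal A+\mathcal A^*}.$$
It is *Dirichlet* if $\mathcal S=\mathcal B$.

A *module* is a Hilbert space $H$ with a unital completely contractive representation $a\mapsto a_H$ of $\mathcal A$. By [Ar] this extends to a unital completely positive map $\Phi_H:\mathcal S\to B(H)$ with $\Phi_H(a+b^*)=a_H+b_H^*$. A *coinvariant* subspace is the orthogonal complement of a submodule, with the compressed action. Call $H$ *Shilov* if
$$\Phi_H(a^*b)=a_H^*b_H\qquad(a,b\in\mathcal A).\tag{2.1}$$
Representations of $\mathcal B$ are Shilov, as are submodules and direct sums of Shilov modules.

The next lemma is essentially in [DK, §4] and [HKR, §3]. We include a proof.

**Lemma 2.1.**

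(a) *Every module $H$ is coinvariant in a Shilov module $\hat H=[\mathcal AH]$. This module is unique up to a unique unitary module map fixing $H$, and it is a submodule of a representation of $\mathcal B$.*

(b) *If $H$ is coinvariant in a Shilov module $V$, then $[\mathcal AH]=\hat H$ reduces $V$.*

(c) *There is a C\*-algebra $\mathcal T\supset\mathcal S$, generated by $\mathcal A$ and with the same products $a^*b$, whose unital \*-representations are exactly the Shilov modules.*

*Proof.* Extend $\Phi_H$ to a completely positive map on $\mathcal B$, take a Stinespring representation $\pi$, and put $\hat H=[\pi(\mathcal A)H]$. Since $P_H\pi(a)\pi(b)h=a_HP_H\pi(b)h$, the space $H$ is coinvariant in $\hat H$.

Now let $H$ be coinvariant in any Shilov module $V$. For $h,k\in H$ we have
$$\langle a_Vh,b_Vk\rangle=\langle h,\Phi_H(a^*b)k\rangle,$$
which gives uniqueness. Also $a_V^*b_Vh\in\Phi_V(\mathcal S)h\subset[\mathcal AH]$, which gives (b).

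For (c), let $U$ be the direct sum of representatives of all Shilov modules with a \*-cyclic vector. Let $\mathcal T$ be the C\*-algebra generated by the $a_U$. All cyclic representations of $\mathcal B$ occur in $U$, so $\Phi_U$ is a complete order embedding. By (2.1) it preserves the products $a^*b$. Hence representations of $\mathcal T$ satisfy (2.1). Conversely, every Shilov module is a direct sum of \*-cyclic ones, so it extends to $\mathcal T$. ∎

In particular $\hat H=H$ when $H$ is Shilov. We write $x_V$ for the action of $x\in\mathcal T$ on a Shilov module $V$. Its reducing subspaces are the $\mathcal T$-invariant ones. For a submodule $V'\subset V$, the operator $x_{V'}$ is the compression of $x_V$ when $x\in\mathcal S$, but not in general.

Let $M:S\to S'$ be a contractive module map between Shilov modules. Put
$$\Delta=(1-M^*M)^{1/2},\qquad\mu_M(x)=\Phi_S(x)-M^*\Phi_{S'}(x)M\quad(x\in\mathcal S).$$
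By (2.1),
$$\mu_M(a^*b)=a_S^*\Delta^2b_S.\tag{2.2}$$
Call $M$ *admissible* if $\mu_M$ is completely positive.

**Lemma 2.2.**

(a) *Let $K$ be Shilov and $N:S\to K$ bounded. The map $\psi(x)=N^*x_KN$ extends $\mu_M$ if and only if $N$ is a module map with $N^*N=\Delta^2$.*

(b) *$M$ is admissible if and only if $a\cdot\Delta s=\Delta as$ defines a Shilov module structure on $Y_M:=[\Delta S]$.*

*Proof.* (a) If $\psi$ extends $\mu_M$, then $N^*N=\Delta^2$, and (2.2) gives
$$(a_KN-Na_S)^*(a_KN-Na_S)=\psi(a^*a)-\psi(a^*)a_S-a_S^*\psi(a)+a_S^*\psi(1)a_S=0.$$
Conversely, the stated conditions give $\psi(a)=\Delta^2a_S=\mu_M(a)$ on $\mathcal A$. So the two maps agree on $\mathcal S$.

(b) If $M$ is admissible, extend $\mu_M$ to $\mathcal T$ and apply (a) to a Stinespring representation. Then $\Delta s\mapsto Ns$ identifies $Y_M$ with the submodule $[NS]$. For the converse, apply (a) to $N=\Delta:S\to Y_M$. ∎

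An admissible $M$ therefore has a canonical completely positive extension of $\mu_M$, namely $\psi_M(x)=\Delta\,x_{Y_M}\Delta$.

## 3. Classification of all liftings

Fix a module $C$. A *lifting* is a module $E$ containing $C$ as a coinvariant subspace. Equivalence is given by unitary module maps that fix $C$ pointwise. A lifting is *minimal* if $E=[\mathcal AC]$. It is *proper* if it has no nonzero Shilov direct summand orthogonal to $C$.

The *defect module* $S_E=\hat E\ominus E$ is Shilov. Lemma 2.1(b) gives a reducing decomposition $\hat E=\hat C\oplus K_E$. Since $S_E\perp C$, we obtain module maps
$$M_E=P_{\hat C}|_{S_E}:S_E\to S_C,\qquad N_E=P_{K_E}|_{S_E}:S_E\to K_E,$$
with $M_E^*M_E+N_E^*N_E=1$. Put $\psi_E(x)=N_E^*x_{K_E}N_E$. By Lemma 2.2 this extends $\mu_{M_E}$. In particular, the *characteristic function* $M_E$ is always admissible.

**Lemma 3.1.** *A lifting $E$ is minimal if and only if $K_E=[N_ES_E]$. It is proper if and only if $K_E=[\mathcal TN_ES_E]$. Every lifting is uniquely the direct sum of a proper lifting and a Shilov module.*

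*Proof.* A vector of $E$ is orthogonal to every $a_EC$ exactly when it is orthogonal to $\hat C$. These vectors form $E\cap K_E=K_E\ominus[N_ES_E]$. This proves the first claim.

Put
$$Z=\hat E\ominus[\mathcal T(C+S_E)]=K_E\ominus[\mathcal TN_ES_E].$$
This space reduces $\hat E$ and lies in $E\ominus C$, so it is a Shilov summand of $E$. Let $Z'\perp C$ be any Shilov summand of $E$. It is coinvariant in $\hat E$ and equals its own dilation, so it reduces $\hat E$. It is orthogonal to $C+S_E$, so $Z'\subset Z$. Thus $Z$ is the largest such summand, and the remaining claims follow. ∎

A *pair* $(M,\psi)$ consists of a contractive module map $M:S\to S_C$, with $S$ Shilov, and a completely positive extension $\psi:\mathcal T\to B(S)$ of $\mu_M$. Two pairs are *equivalent* if a unitary module map $u:S\to S'$ satisfies $M'u=M$ and $u^*\psi'(\cdot)u=\psi$. Equivalence of the maps $M$ alone is defined by the first condition. Regarding $M$ as a map into $\hat C$, put
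$$\delta_\psi(a)=M^*a_{\hat C}a_{\hat C}^*M+\psi(aa^*)-a_Sa_S^*,\qquad R_\psi=\bigcap_{a\in\mathcal A}\ker\delta_\psi(a).$$
The pair is *nondegenerate* if $R_\psi=0$.

**Lemma 3.2 (the model).** *Let $(M,\psi)$ be a pair, and let $\psi(x)=N^*x_KN$ be any Stinespring representation. Put*
$$V=\hat C\oplus K,\qquad W=\tbinom MN:S\to V,\qquad E=V\ominus WS.$$
*Then $E$ is a lifting of $C$, each $\delta_\psi(a)$ is positive, and*
$$R_\psi=\{s:a_V^*Ws\in WS\text{ for all }a\in\mathcal A\},\qquad V\ominus\hat E=WR_\psi.\tag{3.1}$$
*The space $R_\psi$ reduces $S$ and lies in $\ker M$. If $R_\psi=0$, then $S_E=WS$, $K_E=K$, $M_EW=M$ and $N_EW=N$.*

*Proof.* By Lemma 2.2, $W$ is an isometric module map. Its range is orthogonal to $C$. So $E$ is coinvariant in $V$ and is a lifting of $C$. Since $W^*a_VW=a_S$,
$$\delta_\psi(a)=W^*a_V(1-WW^*)a_V^*W.$$
This gives positivity and the first formula in (3.1).

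A vector $v$ is orthogonal to $\hat E=[\mathcal AE]$ exactly when $a_V^*v\in WS$ for all $a$, including $a=1$. This gives the second formula. Hence $WR_\psi$ reduces $V$ and is orthogonal to $\hat C$. So $R_\psi$ reduces $S$ and $MR_\psi=0$. If $R_\psi=0$, then $V=\hat E$, and the last assertions follow from the definitions. ∎

**Theorem 3.3.** *The map $E\mapsto(M_E,\psi_E)$ is a bijection from classes of proper liftings of $C$ onto classes of nondegenerate pairs. Its inverse is the model built from the minimal Stinespring representation.*

*Proof.* An equivalence $E\to E'$ extends to a unitary module map $\hat E\to\hat E'$. This extension fixes $\hat C$ and carries $S_E$ and $K_E$ onto $S_{E'}$ and $K_{E'}$. So equivalent liftings have equivalent pairs.

Conversely, let $u$ be an equivalence of pairs. Uniqueness of minimal Stinespring representations gives a unitary module map $w:K\to K'$ with $wN=N'u$. Then $1\oplus w$ carries $WS$ onto $W'S'$, so the models are equivalent.

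If $E$ is proper, then $(K_E,N_E)$ is a minimal Stinespring representation of $\psi_E$ by Lemma 3.1. The resulting model is $E$ itself, with $V=\hat E$. So the pair is nondegenerate by (3.1).

Finally, by Lemma 3.2 the model of a nondegenerate pair has that pair as its invariant. The model is proper by Lemma 3.1. ∎

Call $M:S\to S_C$ *faithful* if $\ker M$ contains no nonzero reducing subspace of $S$. By Lemma 3.2, every pair with faithful $M$ is nondegenerate.

**Corollary 3.4.** *A proper lifting $E$ is minimal if and only if $\psi_E=\psi_{M_E}$. The map $E\mapsto M_E$ is a bijection from classes of minimal liftings onto classes of faithful admissible maps into $S_C$.*

*Proof.* If $K_E=[N_ES_E]$, then $N_Es\mapsto\Delta s$ identifies $K_E$ with $Y_{M_E}$, so $\psi_E=\psi_{M_E}$. Conversely, $(Y_M,\Delta)$ is the minimal Stinespring representation of $\psi_M$, and $Y_M=[\Delta S]$. Lemma 3.1 now gives the first claim.

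By Theorem 3.3 it remains to show that $(M,\psi_M)$ is degenerate when $M$ is not faithful. Let $0\ne R\subset\ker M$ reduce $S$. Then $\Delta$ is the identity on $R$, and $R$ is a direct summand of the module $Y_M$. So $WR=0\oplus R$ reduces $V$, and $R\subset R_{\psi_M}$ by (3.1). ∎

Call a Shilov module *maximal* if it reduces every Shilov module that contains it as a submodule.

**Theorem 3.5.** *Let $E$ be a proper lifting and $M=M_E$. If $Y_M$ is maximal, then $E$ is minimal and is, up to equivalence, the only proper lifting with characteristic function $M$. Otherwise there are at least continuum many inequivalent proper liftings with characteristic function $M$.*

*Proof.* Suppose $Y_M$ is maximal. Take any pair $(M,\psi)$, with minimal Stinespring representation $(K,N)$. The submodule $[NS]\cong Y_M$ reduces $K$, so it equals $K$. Hence $\psi=\psi_M$, and Theorem 3.3 and Corollary 3.4 apply.

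Suppose $Y_M$ is not maximal. We first find a nondegenerate pair $(M,\psi)$ with $\psi\neq\psi_M$. If $E$ is not minimal, take $\psi=\psi_E$.

If $E$ is minimal, embed $Y_M$ as a non-reducing submodule of a Shilov module $K$. Let $N$ be $\Delta$ regarded as a map into $K$, and put $\psi(x)=N^*x_KN$. For some $a$ and $s$ we have $a_K^*Ns\notin Y_M$. Then $\|a_K^*Ns\|>\|a_{Y_M}^*\Delta s\|$, so $\psi(aa^*)\ne\psi_M(aa^*)$. The pair is nondegenerate because $M$ is faithful.

Now put $\psi_t=t\psi+(1-t)\psi_M$ for $0<t\le1$. Since $\delta_{\psi_t}(a)\ge t\,\delta_\psi(a)\ge0$, every pair $(M,\psi_t)$ is nondegenerate.

Suppose $u$ is an equivalence between $(M,\psi_t)$ and $(M,\psi_{t'})$. From $Mu=M$ we see that $u$ commutes with $\Delta$ and restricts to a unitary module automorphism of $Y_M$. So $u^*\psi_M(\cdot)u=\psi_M$, and therefore
$$t\|\psi-\psi_M\|=\|\psi_t-\psi_M\|=\|\psi_{t'}-\psi_M\|=t'\|\psi-\psi_M\|.$$
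Thus $t=t'$, and Theorem 3.3 finishes the proof. ∎

## 4. When is every contractive map a characteristic function?

The reducing subspaces of a shift $\Gamma\otimes\mathcal D$ are the spaces $\Gamma\otimes\mathcal D_0$. So a multi-analytic operator is faithful exactly when its symbol is injective. Condition (i) below is therefore the analogue of the Dey–Gohm–Haria theorem for $\mathcal A$.

**Theorem 4.1.** *The following are equivalent.*

(i) *For every module $C$, the map $E\mapsto M_E$ is a bijection from classes of minimal liftings onto classes of faithful contractive module maps from Shilov modules into $S_C$.*

(ii) *Every contractive module map between Shilov modules is admissible.*

(iii) *(Fejér–Riesz property.) For every $n$, each positive element of $M_n(\mathcal S)$ is a norm limit of elements $b^*b$, with $b$ a finite rectangular matrix over $\mathcal A$.*

*Proof.* By (2.2), the amplification $\mu_M^{(n)}$ is positive on each $b^*b$. So (iii) implies (ii). Corollary 3.4 shows that (ii) implies (i).

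*(ii) implies (iii).* The elements $b^*b$ form a convex cone in $M_n(\mathcal S)$. Suppose that a positive $p\in M_n(\mathcal S)$ lies outside its closure. Then there is a bounded hermitian functional $f$ on $M_n(\mathcal T)$ with $f(p)<0$ and $f(b^*b)\ge0$ for all $b$.

Write $f=f_1-f_2$ with $f_j$ positive. The GNS construction gives representations $H_j$ of $\mathcal T$ and vectors $\xi_j\in H_j^n$ with $f_j(x)=\langle\xi_j,x\xi_j\rangle$. Put
$$S_j=[\,b\xi_j:b\in M_{1,n}(\mathcal A)\,]\subset H_j.$$
Since $\|b\xi_1\|^2-\|b\xi_2\|^2=f(b^*b)\ge0$, the rule $M(b\xi_1)=b\xi_2$ defines a contractive module map $S_1\to S_2$. It sends the coordinates of $\xi_1$ to those of $\xi_2$. Hence $f(p)=\langle\xi_1,\mu_M^{(n)}(p)\xi_1\rangle\ge0$ by (ii), a contradiction.

*(i) implies (ii).* Let $M:S\to S'$ be a contractive module map between Shilov modules. The target need not be a defect module. We split off the part of $M$ that intertwines $\mathcal T$, and show that the graph of the rescaled remainder is a defect module.

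The space
$$S_0=\{s\in S:Mxs=xMs\text{ for all }x\in\mathcal T\}$$
is closed and $\mathcal T$-invariant. Write $S=S_0\oplus S_1$ and $M=(M_0\ \ M_1)$. The map $M_0$ intertwines $\mathcal T$, so $D=(1-M_0M_0^*)^{1/2}$ commutes with $\mathcal T$ on $S'$.

Since $M_1M_1^*\le D^2$, Douglas's lemma gives $M_1=DL$ for a contraction $L:S_1\to S'$ with range in $[DS']$. This subspace is reducing and $D$ is injective on it, so $L$ is a module map.

Let $G\subset V=S_1\oplus S'$ be the graph of $L$, and put $C=V\ominus G$. The space $V\ominus\hat C$ reduces $V$ and lies in $G$. If it contains $s\oplus Ls$, then $Lxs=xLs$ for all $x\in\mathcal T$. Applying $D$ gives $s\in S_0\cap S_1=0$. Hence $\hat C=V$ and $S_C=G$.

The map $J:S_1\to G$ given by $Js=2^{-1/2}(s\oplus Ls)$ is an injective contractive module map. By (i) it is equivalent to a characteristic function, so it is admissible. But $\mu_J=\frac12\mu_L$, so $L$ is admissible.

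Finally, $M=UL'$, where $L'=1_{S_0}\oplus L$ and $U=(M_0\ \ D)$. The coisometry $U$ intertwines $\mathcal T$, so $\mu_U(x)=(1-U^*U)x$ is completely positive. Therefore $\mu_M=\mu_{L'}+L'^*\mu_U(\cdot)L'$ is completely positive. ∎

### Product systems

Let $P$ be the positive cone of a totally ordered abelian group, for example $\mathbb N_0$ or $[0,\infty)$. Let $(X_t)_{t\in P}$ be a product system of C\*-correspondences over a unital C\*-algebra $X_0$, with unital left actions. Thus there are associative identifications $X_s\otimes X_t=X_{s+t}$.

A *contractive representation* on $H$ is a multiplicative family of linear maps $T:X_t\to B(H)$ satisfying two conditions. It is a unital \*-representation on $X_0$, and each map
$$\tilde T_t:X_t\otimes H\to H,\qquad x\otimes h\mapsto T(x)h,$$
is a contraction. It is *isometric* if $T(x)^*T(y)=T(\langle x,y\rangle)$ for all $t$ and all $x,y\in X_t$. Let $\mathcal B$ be the universal C\*-algebra for isometric representations, and put $\mathcal A=[X_t:t\in P]\subset\mathcal B$.

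**Theorem 4.2.** *The algebra $\mathcal A$ is semi-Dirichlet. Its modules are the contractive representations, its Shilov modules are the isometric ones, and $\mathcal T=\mathcal B$. It satisfies the conditions of Theorem 4.1.*

*Proof.* For $x,y\in X_s$ and $z\in X_t$ we have $x^*(yz)=\langle x,y\rangle z\in\mathcal A$. Since the order is total, $\mathcal A$ is semi-Dirichlet.

Isometric representations are representations of $\mathcal B$, so they are Shilov. Conversely, by Lemma 2.1(a) a Shilov module is a restriction of an isometric representation, and so is isometric. Thus $\mathcal T=\mathcal B$. Every module is coinvariant in a Shilov module, so it is a contractive representation.

To see that every contractive representation $T$ is a module, we use the usual Sz.-Nagy dilation argument (see [MuS] for $P=\mathbb N_0$). For $s\le t$ put
$$T_{s,t}=1_{X_s}\otimes\tilde T_{t-s}:X_t\otimes H\to X_s\otimes H.$$
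These are contractions with $T_{r,s}T_{s,t}=T_{r,t}$. On the algebraic direct sum $\bigoplus_tX_t\otimes H$, take the hermitian form whose $(s,t)$ entry is $T_{s,t}$ for $s\le t$.

On indices $t_0<\dots<t_n$, a telescoping sum shows that this form has matrix $U^*DU$. Here $U$ is upper triangular with entries $T_{t_i,t_j}$, and
$$D=\operatorname{diag}\big(1,\ 1-T_{t_0,t_1}^*T_{t_0,t_1},\ \dots,\ 1-T_{t_{n-1},t_n}^*T_{t_{n-1},t_n}\big)\ge0.$$
So the form is positive. For this form, left multiplication satisfies
$$\langle x\xi,y\eta\rangle=\langle\xi,\langle x,y\rangle\eta\rangle\qquad(x,y\in X_r).$$
It therefore defines an isometric representation on the separated completion. Since $P_H(x\otimes h)=T(x)h$, the space $H$ is coinvariant there, with compression $T$. Hence $T$ is a module.

Finally, let $M$ be a contractive intertwiner of isometric representations. Then $\Delta$ commutes with $X_0$. Subtracting the isometry relations in the target from those in the domain gives
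$$\langle\Delta x\xi,\Delta y\eta\rangle=\langle\Delta\xi,\langle x,y\rangle\Delta\eta\rangle\qquad(x,y\in X_r).$$
So $Y_M$ is an isometric representation, and $M$ is admissible by Lemma 2.2. ∎

No continuity or normality was assumed. In particular, the invariants are also complete for liftings of continuous representations, and for liftings of normal representations of $W^*$-correspondences.

### A counterexample

**Theorem 4.3.** *There is a separable Dirichlet algebra for which the conditions of Theorem 4.1 fail.*

*Proof.* Let $m$ be multiplication by the variable on $H=L^2[\frac12,1]$, and let $\mathcal K$ be the compact operators on $H$. Put
$$\mathcal A_0=\{k\oplus mkm^{-1}:k\in\mathcal K\},\qquad\mathcal A=\mathbb C1+\mathcal A_0,\qquad\mathcal B=\mathbb C1+(\mathcal K\oplus\mathcal K).$$
Suppose a pair $(f,g)$ of trace-class operators annihilates $\mathcal A_0+\mathcal A_0^*$. Then
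$$f+m^{-1}gm=0=f+mgm^{-1}.$$
So $g$ commutes with $m^2$, and hence so does $g^*g$. If $g\neq0$, an eigenspace of $g^*g$ for a nonzero eigenvalue is finite-dimensional and invariant for $m^2$. This is impossible because $m^2$ has no eigenvectors. Thus $f=g=0$. By Hahn–Banach, $\mathcal A_0+\mathcal A_0^*$ is dense in $\mathcal K\oplus\mathcal K$, so $\mathcal A$ is Dirichlet.

Let $H_1,H_2$ be the two coordinate representations of $\mathcal B$. They are Shilov, and $m:H_1\to H_2$ is a contractive module map. For a rank-one projection $p$, the element $0\oplus p\in\mathcal S$ is positive. But $\mu_m(0\oplus p)=-mpm$ is not positive. So (ii) fails. ∎

This failure is noncommutative. In a Dirichlet function algebra the functions $|e^a|^2$ are dense in the positive continuous functions, and a partition of unity then gives (iii).

## 5. Row contractions: proofs of Theorems A–C

Apply Theorem 4.2 with $X_n=(\mathbb C^d)^{\otimes n}$. Modules are now row contractions, Shilov modules are row isometries, $\mathcal T=\mathcal T_d$, and $S_E=\Gamma\otimes\mathcal D_E$. Unitary module maps between shifts have the form $1\otimes v$.

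**Lemma 5.1.** *In the model of Lemma 3.2, let $S=\Gamma\otimes\mathcal D$. Then $R_\psi=0$ if and only if no nonzero $\xi\in\mathcal D$ satisfies $\theta\xi=0$ and $s_i^*N\xi=0$ for all $i$.*

*Proof.* Since $R_\psi$ reduces $S$, it equals $\Gamma\otimes(R_\psi\cap\mathcal D)$. If $\xi\in R_\psi\cap\mathcal D$, then $\theta\xi=0$, and (3.1) gives
$$s_i^*W\xi=WW^*s_i^*W\xi=W(L_i^*\otimes1)\xi=0.$$
Conversely, the stated conditions give $s_i^*W\xi=0$ for all $i$. Then $a^*W\xi\in\mathbb CW\xi$ for all $a\in\mathcal A$, so $\xi\in R_\psi$. ∎

**Proof of Theorem A.** The decomposition is Lemma 3.1. By Theorem 3.3, the domain of a nondegenerate pair is a defect module, so we may take $S=\Gamma\otimes\mathcal D$. We claim that
$$\psi\mapsto\nu=P_{\mathcal D}\psi(\cdot)|_{\mathcal D}$$
is a bijection from completely positive extensions of $\mu_M$ onto completely positive maps satisfying condition 1.

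The compression satisfies condition 1 by (2.2). It determines $\psi$, because $N$ is a module map:
$$\langle e_\alpha\otimes\xi,\psi(x)(e_\beta\otimes\eta)\rangle=\langle\xi,\nu(s_\alpha^*xs_\beta)\eta\rangle.$$

Conversely, let $\nu(x)=n^*x_Kn$ satisfy condition 1. Then $\nu=P_{\mathcal D}\mu_M(\cdot)|_{\mathcal D}$ on $\mathcal S$. By (2.2),
$$\langle s_\alpha n\xi,s_\beta n\eta\rangle=\langle\Delta(e_\alpha\otimes\xi),\Delta(e_\beta\otimes\eta)\rangle.$$
So $N(e_\alpha\otimes\xi)=s_\alpha n\xi$ defines a module map with $N^*N=\Delta^2$. By Lemma 2.2, $\psi(x)=N^*x_KN$ extends $\mu_M$, and it compresses to $\nu$. This proves the claim.

By Lemma 5.1, nondegeneracy is exactly condition 2. Theorem 3.3 completes the proof. ∎

The next lemma parallels results of Jury and Martin on Clark functionals [JM].

**Lemma 5.2.** *For a multi-analytic contraction $G$, the following are equivalent: $Y_G$ is maximal; $Y_G$ has no shift summand; $G$ is column-extreme.*

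*Proof.* If $Y_G$ has no shift summand, every $y\in Y_G$ has the form $\sum_is_iy_i$ with $y_i\in Y_G$. In any larger row isometry we then have $s_j^*y=y_j\in Y_G$, so $Y_G$ is maximal. On the other hand, $\Gamma$ is isomorphic to its non-reducing submodule $[e_\alpha\otimes e_1:\alpha]$. So a module with a shift summand is not maximal.

If $Q$ projects onto a nonzero shift summand of $Y_G$, then $Z=Q\Delta$ shows that $G$ is not column-extreme. Conversely, a multi-analytic $Z$ with $Z^*Z\le\Delta^2$ factors as $Z=Z'\Delta$, where $Z'$ is a contractive module map from $Y_G$ into a shift $S'$. If $Y_G$ has no shift summand, then
$$Z'Y_G\subset\bigcap_n[s_\alpha S':|\alpha|=n]=0,$$
so $Z=0$. ∎

For any lifting, $H_A$ is the coinvariant complement of $S_E$ in the row isometry
$$\hat E\ominus H_C=\big(\Gamma\otimes(\mathcal D_C\oplus\mathcal W)\big)\oplus K_u.$$
Hence, for $h\in H_A$,
$$\sum_{|\alpha|=n}\|A_\alpha^*h\|^2\ \downarrow\ \|P_{K_u}h\|^2,\qquad\|D_{*,A}h\|^2=\|P_{\mathcal D_C}h\|^2+\|P_{\mathcal W}h\|^2.\tag{5.1}$$

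**Proof of Theorem B.** By (5.1), $A$ is c.n.c. exactly when $H_A\cap K_u=0$. This is equivalent to $K_u=[P_{K_u}S_E]$.

Suppose this holds. Put $G=\binom{M_E}{F_E}$ and $\Delta_G=(1-G^*G)^{1/2}$. Then $P_{K_u}s\mapsto\Delta_Gs$ identifies $K_u$ with $Y_G$. By Lemma 5.2, $G$ is column-extreme. Moreover, $E$ is the model of Lemma 3.2 with
$$K=(\Gamma\otimes\mathcal W)\oplus Y_G,\qquad N=\tbinom{F}{\Delta_G},\tag{5.2}$$
where $F=F_E$. So the class of $G$ determines the class of $E$. The reverse dependence follows from uniqueness of the dilation and of the Wold decomposition.

Now take any column-extreme $G=\binom MF$ and form the model (5.2). By Lemma 5.2, the common kernel of the $s_i^*$ on $K$ is $\mathcal W$. By Lemma 5.1, $V=\hat E$ exactly when no nonzero $\xi\in\mathcal D$ has $W\xi\in\mathcal W$. Since $W$ is isometric, this means that $\|P_{\mathcal W}F\xi\|<\|\xi\|$ for all nonzero $\xi\in\mathcal D$.

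That condition is therefore necessary. When it holds, the model has column $G$. It is a lifting by a c.n.c. row contraction, because $K_u=Y_G=[\Delta_GS]$. ∎

**Proof of Theorem C.** Theorem 3.5 and Lemma 5.2 give the equivalence of 1 and 2, and the final assertion. For minimal liftings we have $K\cong Y_{M_E}$. So these conditions hold exactly when $E$ is minimal and $\mathcal W=0$. It remains to show that $\mathcal W=0$ if and only if $\gamma$ is isometric.

For $h\in H_A$, the formula for $V^C$ gives $B^*h=D_CP_{\mathcal D_C}h$. Hence $\gamma D_{*,A}h=P_{\mathcal D_C}h$. By (5.1), $\gamma$ is isometric if and only if $\mathcal W\perp H_A$. The space $\mathcal W$ is always orthogonal to $H_C$ and to the ranges of the $V_i^E$. These spaces together with $H_A$ span $\hat E$. So $\mathcal W\perp H_A$ if and only if $\mathcal W=0$. ∎

**Example.** Let $d=1$, let $C=0$ on $\mathbb Ce$, and take $r,\rho>0$ with $r^2+\rho^2=1$. For $k\in\{0,1,\dots,\infty\}$, define $E_k$ on the space with orthonormal basis $e$ and $(f_n)_{n\ge-k}$ by
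$$E_ke=\rho f_0,\qquad E_kf_{-1}=rf_0\quad(\text{if }k\ge1),\qquad E_kf_n=f_{n+1}\quad(n\ne-1).$$
This is the model in which $M=r$, the module $K$ is the shift on $\ell^2(\{n\ge-k\})$, and $N$ is $\rho$ times the inclusion of $\ell^2(\mathbb N_0)$. All the $E_k$ are proper and have the constant characteristic function $r$, but only $E_0$ is reduced. Theorem A separates them all, since $\nu_{E_k}(s^js^{*j})$ equals $\rho^2$ for $j\le k$ and $0$ for $j>k$. For finite $k$, the invariant of Theorem B is $\binom{r}{\rho z^k}$.
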